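# A short proof of the semistable prismatic–étale comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tian's comparison between the Breuil–Kisin cohomology of an analytic log prismatic $F$-crystal on a semistable formal scheme and the étale cohomology of its local system. We compute the group cohomology of one period ring, without coefficients and up to homotopy. The comparison for a crystal then follows by tensoring. The computation reduces to an elementary lemma in one variable.

## 1. Introduction

Let $K/\mathbb Q_p$ be a complete discretely valued field with perfect residue field $k$. Fix a uniformizer $\pi$, with Eisenstein polynomial $E\in\mathfrak S=W(k)[[u]]$. Let $C=\widehat{\overline K}$ and $G_K=\operatorname{Gal}(\overline K/K)$. Fix $\epsilon=(1,\zeta_p,\dots)$ and $\pi^\flat=(\pi,\pi^{1/p},\dots)$ in $\mathcal O_C^\flat$, and put
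$$A=A_{\inf}=W(\mathcal O_C^\flat),\qquad q=[\epsilon],\qquad \mu=q-1,\qquad \xi=\varphi(\mu)/\mu=1+q+\dots+q^{p-1}.$$
Our $\xi$ is often written $\tilde\xi$ or $[p]_q$. We identify $A/\xi$ with $\mathcal O_C$ by $[x]^p\mapsto x^\sharp$, so that $q\mapsto\zeta_p$. The map $\mathfrak S\to A$ is Frobenius on $W(k)$ and sends $u$ to $[\pi^\flat]^p$. It is flat [BMS, Lemma 4.30], and $EA=\xi A$.

**Theorem 1** (Tian [Ti, Theorem 0.4]). *Let $X$ be a quasi-compact separated semistable formal scheme over $\mathcal O_K$, with geometric generic fibre $X_C$. Let $\mathcal E$ be an analytic prismatic $F$-crystal on the log prismatic site of $X$, with étale realization $T$.*

1. *There is a canonical isomorphism, equivariant for $\varphi$ and $G_K$,*
$$\big(R\Gamma_{\mathfrak S}(X,\mathcal E)\otimes^L_{\mathfrak S}A\big)^\wedge[1/\mu]\simeq R\Gamma(X_{C,\mathrm{pro\acute et}},T\otimes_{\mathbb Z_p}\mathbb A_{\inf})[1/\mu],$$
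*where $(-)^\wedge$ is derived $(p,\mu)$-completion.*

2. *If $X$ is proper, there is a canonical isomorphism, equivariant for $\varphi$ and $G_K$,*
$$R\Gamma_{\mathfrak S}(X,\mathcal E)\otimes^L_{\mathfrak S}A[1/\mu]\simeq R\Gamma(X_{C,\mathrm{\acute et}},T)\otimes^L_{\mathbb Z_p}A[1/\mu].$$
*In particular $H^i_{\mathfrak S}(X,\mathcal E)\otimes_{\mathfrak S}A[1/\mu]\simeq H^i(X_{C,\mathrm{\acute et}},T)\otimes_{\mathbb Z_p}A[1/\mu]$ for all $i$.*

Quasi-compactness is not written in [Ti], but (1) is false without it. Section 7 gives a counterexample and the form of (1) that holds for every separated $X$.

### Previous work

For constant coefficients, the comparison is due to Bhatt–Morrow–Scholze and Bhatt–Scholze [BMS, BS22] in the smooth case, and to Česnavičius–Koshikawa and Koshikawa–Yao [ČK, KY] in the logarithmic case. For smooth $X$, Guo–Reinecke [GR] proved (2) using prismatic Poincaré duality. Morrow–Tsuji and Tsuji [MT, Ts1, Ts2] treated locally free crystals on smooth $X$ using $q$-Higgs modules.

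Tian's is the only proof of Theorem 1 that I know. It attaches a $q$-Higgs module to the crystal and proves that it is quasi-nilpotent. It then computes prismatic cohomology by a linearization functor and Tsuji's $q$-Poincaré lemma, and compares with Galois cohomology through $L\eta_\mu$. It reaches the pro-étale site through the perfect prismatic site and the $v$-site. Finiteness comes from a separate Higgs description, following Min–Wang [MW].

More recently, Diao–Duan–Yao [DDY] proved étale comparisons for logarithmic $A_{\inf}$-cohomology with coefficients. They use generalized representations, $q$-connections and derived relative Breuil–Kisin–Fargues modules.

### What is new

The new contribution is the proof. Locally on $X$, let $P$ be the framed prism over $A$, and let $P_\infty$ be $\mathbb A_{\inf}$ of the toric perfectoid tower. The group $\mathbb Z^d$ acts $P$-linearly on the coproduct $P\sqcup P_\infty$. We prove:

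> The Koszul complex of $\mathbb Z^d$ acting on $P\sqcup P_\infty$ is the direct sum of $P$ and a complex on which $\mu$ is $P$-linearly null-homotopic (Proposition 5).

A homotopy survives any tensor product. So the local comparison follows for every complete crystal, with no Frobenius, finiteness or torsion-freeness hypothesis (Theorem 6). The comparison map is evaluation on the prisms $\mathbb A_{\inf}(V)$, so its naturality and equivariance need no coordinates.

We use no theory of $q$-Higgs modules, no nilpotence theorem for crystals, no $L\eta_\mu$, no perfect prismatic site or $v$-site, and no duality. We use no result of [Ti], [GR], [MT], [Ts1] or [Ts2], and no comparison theorem for prismatic cohomology. The quoted results are foundations on prisms and log structures, and standard facts on the pro-étale site. They are stated where they are used. Part (2) also uses Scholze's primitive comparison theorem, as Tian's proof does.

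### Borrowed ideas

Removing coefficients by means of a period ring is modelled on Anschütz–Heuer–Le Bras [AHLB], who work on the Hodge–Tate locus. Guo [Guo] uses coproducts of a framed and a perfect prism as period rings. The group $G$ of Section 3 was studied by Drinfeld [Dr], and Lemma 4 is a one-variable form of the $q$-Poincaré lemma of [Ts1]; we prove it directly. The treatment of non-integral weights follows [BMS, ČK, MT, Ti]. The double complex is in the style of Bhatt–de Jong [BdJ]. Lemma 9 is known (see [BMS, Lemma 4.26], [MT, Proposition 6.15] and [GR]), and we reprove it by a boundedness argument going back to Fontaine.

## 2. Setting

Limits of complexes are taken in derived $\infty$-categories. Hats on modules denote classical $(p,I)$-adic completion, where $I$ is the ideal of the prism.

**Transversal modules.** Call a module over $\mathfrak S$ or $A$ *transversal* if it is complete and $p,E$ is a regular sequence on it. Equivalently, it is complete and completely flat. We use three standard facts.

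- Transversality is preserved by direct summands, completed tensor products over the base, and completely flat base change. These completed tensor products agree with the derived ones.
- A map of transversal modules is bijective if it is bijective modulo $(p,E)$.
- If $N$ is transversal over $A$ and $f\in\{\mu,\xi,\mu\xi\}$, then $N$ has no $f$-torsion, and $N/f$ is $p$-torsion-free and $p$-complete.

**Sites.** Give $X$ its canonical log structure. The site $X_\Delta$ consists of integral bounded log prisms $(Q,I)$ with a strict map $\operatorname{Spf}Q/I\to X$, and has the flat topology [Ko, DLMS]. We write arrows in the direction of ring maps, and $\sqcup$ for coproducts. An object over $Q$ is just a bounded prism over $Q$, with the pulled-back log structure. Pushouts along completely flat maps are completed tensor products.

For $B\in\{\mathfrak S,A\}$, give $B$ the log structure generated by $u$, with $\delta_{\log}(u)=0$. The site $(X/B)_\Delta$ consists of objects of $X_\Delta$ with a map of log prisms from $B$, compatible with the maps to $\operatorname{Spf}\mathcal O_K$. The group $G_K$ acts on the log prism $A$, and hence on $(X/A)_\Delta$.

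A *complete crystal* $\mathcal F$ assigns to each $Q$ a complete $Q$-module, with $\mathcal F(Q)\widehat\otimes_QQ'=\mathcal F(Q')$ for every $Q\to Q'$. By flat descent modulo $(p,I)^n$ and passage to the limit, $\mathcal F$ has no higher cohomology on any object. Therefore
$$R\Gamma(X/B,\mathcal F):=R\Gamma((X/B)_\Delta,\mathcal F)=R\varprojlim_Q\mathcal F(Q),$$
and the Čech complex of a cover of the final object computes it. It satisfies étale descent in $X$, because étale covers of $Q/I$ lift to flat covers of $Q$.

**Framings.** An affine $\operatorname{Spf}R$ is *framed* if it is given a $p$-completely étale map
$$\mathcal O_K\langle t_0,\dots,t_r,t_{r+1}^{\pm1},\dots,t_d^{\pm1}\rangle/(t_0\cdots t_r-\pi)\to R.$$
Semistability means that $X$ has an étale cover by framed affines. Put
$$P_B^\square=B\langle t_0,\dots,t_r,t_{r+1}^{\pm1},\dots,t_d^{\pm1}\rangle/(t_0\cdots t_r-u),$$
and let $P_B$ be the completely étale $P_B^\square$-algebra lifting $R\widehat\otimes_{\mathcal O_K}B/E$. It is an object of $(X/B)_\Delta$, with log structure generated by $t_0,\dots,t_r$ and with $\delta(t_i)=\delta_{\log}(t_i)=0$.

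**Breuil–Kisin cohomology.** We recall the definition used in [Ti]. Put $U_Q=\operatorname{Spec}Q\setminus V(p,I)$. An analytic prismatic $F$-crystal is a compatible family of vector bundles $\mathcal E_Q$ on the $U_Q$, with isomorphisms $\varphi^*\mathcal E_Q[1/I]\simeq\mathcal E_Q[1/I]$.

For a framed affine étale over $X$, put $P=P_{\mathfrak S}$ and $M=H^0(U_P,\mathcal E_P)$. The module $M$ is finitely generated, because $P$ is regular noetherian and $V(p,E)$ has codimension two. It is transversal, because it has no $p$-torsion and $M/p$ embeds in $H^0(U_P,\mathcal E_P/p)$, on which $E$ is invertible.

These prisms $P$ cover the final object of $X_\Delta$, and their coproducts are flat over each factor [DLMS, §2.2]. So flat base change gives the modules $M$ a descent datum. The resulting complete crystal is the canonical extension $\mathcal F=j_*\mathcal E$, and
$$R\Gamma_{\mathfrak S}(X,\mathcal E):=R\Gamma(X/\mathfrak S,\mathcal F).$$

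If $Q\in(X/A)_\Delta$ receives a map from such a $P$, then
$$\mathcal F(Q)[1/\mu]=H^0(\operatorname{Spec}Q[1/\mu],\mathcal E_Q).\tag{2.1}$$
Indeed, $\operatorname{Spec}Q[1/\mu]\subset U_Q$, and the right side is the finite projective module $(M\otimes_PQ)[1/\mu]$. The map $M\otimes_PQ\to M\widehat\otimes_PQ$ is onto, since $M$ is finite and $Q$ is complete. Every $Q$-linear form kills its kernel, since $Q$ is separated. So the kernel vanishes in that projective module. By the construction of the descent datum, (2.1) does not depend on $P\to Q$.

## 3. A group of units

For a prism $(Q,I)$, put
$$G(Q)=\{z\in1+I:\ \delta(z)=0\}.$$
This is a group under multiplication.

**Lemma 2.** *Let $(Q,(e))$ be a bounded prism and $f\in Q[z]$. On bounded prisms $Q'$ over $Q$, the functor $\{z\in1+eQ':\delta(z)=f(z)\}$ is represented by a flat cover of $Q$. This cover is topologically generated, as a $\delta$-$Q$-algebra, by $(z-1)/e$.*

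*Proof.* Give $Q[z]$ the $\delta$-structure with $\delta(z)=f(z)$. The element $z-1$ is regular relative to $Q$. By [BS22, Proposition 3.13], the envelope $Q[z]\{\frac{z-1}e\}^\wedge$ is a completely flat prism over $Q$ with the required universal property.

For faithfulness, take a map from $Q/(p,e)$ to a perfect field $\kappa$ and extend it by $z\mapsto1$. It lifts to a $\delta$-map $Q[z]\to W(\kappa)$, which sends $z-1$ into $pW(\kappa)=eW(\kappa)$. So it factors through the envelope. ∎

Let $D_B$ be the prism over $B$ representing $G$. Then $H_B=D_B^{\widehat\otimes d}$ represents $G^d$. Both are transversal, and $H_A=H_{\mathfrak S}\widehat\otimes_{\mathfrak S}A$.

**Lemma 3.** *Let $X$ be framed and $Q\in(X/B)_\Delta$. Then $G(Q)^d$ acts on $\operatorname{Hom}(P_B,Q)$ by rescaling $t_1,\dots,t_d$. This set is empty or a torsor, and it becomes nonempty over a flat cover of $Q$.*

*Proof.* The lifts to $\operatorname{Spf}Q$ of a global section of the log structure of $\operatorname{Spf}Q/I$ form a torsor under $1+I$ [Ko, Lemma 3.8]. Recall also that
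$$\delta_{\log}(mm')=\delta_{\log}(m)+\delta_{\log}(m')+p\,\delta_{\log}(m)\delta_{\log}(m'),$$
and that $\delta_{\log}(z)=\delta(z)/z^p$ for a unit $z$.

We claim that a map $P_B\to Q$ is the same as a choice of lifts $m_1,\dots,m_d$ of the sections $t_1,\dots,t_d$ with $\delta_{\log}(m_i)=0$. Given these, there is a unique lift $m_0$ of $t_0$ with $m_0\cdots m_r=u$, and the product formula gives $\delta_{\log}(m_0)=0$. The $m_i$ define a map of log prisms $P_B^\square\to Q$. By étaleness it extends uniquely to a map $P_B\to Q$ lifting $R\to Q/I$, and this extension is a $\delta$-map [BS22, Lemma 2.18]. This proves the claim.

Now choose arbitrary lifts $m_i$ and put $c_i=\delta_{\log}(m_i)$. For $z_i\in1+I$, the equation $\delta_{\log}(z_im_i)=0$ reads
$$\delta(z_i)=-c_i(1+pc_i)^{-1}z_i^p.$$
By Lemma 2 it has a solution over a flat cover. If $c_i=0$, its solutions are the elements of $G(Q)$. ∎

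Thus $P_B$ covers the final object, and any map $P_B\to Q$ identifies $Q\sqcup P_B$ with $Q\widehat\otimes_BH_B$. Let $P_B^{(n)}$ be the $(n+1)$-fold coproduct of $P_B$. For every complete crystal $\mathcal F$,
$$R\Gamma(X/B,\mathcal F)=\mathcal F(P_B^{(\bullet)}),\qquad \mathcal F(P_B^{(n)})=\mathcal F(P_B)\widehat\otimes_BH_B^{\widehat\otimes n}.\tag{3.1}$$

Now put $D=D_A$, with universal element $z$. Since $q^p=1+\mu\xi$ lies in $G(A)$, there is an automorphism $\gamma$ of $D$ with $\gamma(z)=q^pz$. Let $\mathrm{ev}\colon D\to A$ be the point $z=1$.

**Lemma 4.** *We have $\gamma=1+\mu\partial$ for a unique $A$-linear operator $\partial$ on $D$. It is locally nilpotent modulo $(p,\xi)$, and $(\mathrm{ev},\partial)\colon D\to A\oplus D$ is bijective.*

*Proof.* Since $\delta(\mu)\in\mu A$ and $\xi\equiv p\pmod\mu$, the pair $(D/\mu,(p))$ is a bounded prism over $A$. The maps $D\to D/\mu$ induced by $1$ and $\gamma$ agree on $z$, so they are equal. This gives $\partial$.

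Put $\tau=(z-1)/\xi$. We compute in the $p$-torsion-free ring $D/\xi$, where $z=1$ and $\varphi^m(\xi)=p$ for $m\ge1$. Consider the set
$$\{x\in D:\ \varphi^m(x)\in\xi D\text{ for all }m\ge1\}.$$
It contains $\tau$, because $\varphi^m(\xi)\varphi^m(\tau)=z^{p^m}-1$. It is stable under $\delta$, because $p\,\varphi^m(\delta x)=\varphi^{m+1}(x)-\varphi^m(x)^p$. Hence
$$p\,\delta^{n+1}(\tau)=-\delta^n(\tau)^p\quad\text{in }D/\xi.$$
By induction, $\delta^n(\tau)$ is a $\mathbb Z_p^\times$-multiple of $\tau^{p^n}/(p^n)!$ in $D/\xi$. The $\delta^n(\tau)$ topologically generate $D$ as an $A$-algebra. So the divided powers $\tau^{[n]}=\tau^n/n!$ lie in $D/\xi$, and they span $D/(p,\xi)$ over $\mathcal O_C/p$.

We have $\gamma(\tau)=\tau+\mu z$. Modulo $\xi$ this is $\tau+\rho$, where $\rho=\zeta_p-1$. Therefore, in $D/\xi$,
$$\partial\tau^{[n]}=\sum_{j=1}^n\frac{\rho^{j-1}}{j!}\,\tau^{[n-j]}=\tau^{[n-1]}+\text{lower terms}.$$
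The coefficients are integral because $v_p(j!)\le(j-1)/(p-1)$.

So $\partial$ is locally nilpotent and surjective on $D/(p,\xi)$. Its kernel there consists of the constants: if $x=\sum_{j\le n}a_j\tau^{[j]}$ with $n\ge1$ and $\partial x=0$, then $a_n=\partial^nx=0$. Thus $(\mathrm{ev},\partial)$ is bijective modulo $(p,\xi)$, and hence bijective. ∎

In terms of complexes in degrees $0$ and $1$, the lemma gives
$$[D\xrightarrow{\partial}D]\cong A\oplus[D\xrightarrow{1}D],\qquad [D\xrightarrow{\gamma-1}D]\cong A\oplus[D\xrightarrow{\mu}D].\tag{3.2}$$

## 4. The local comparison

### Perfectoid objects

Write $\mathbb A=\mathbb A_{\inf}=W(\widehat{\mathcal O}^{\flat+})$. For a framed affine, extract all $p$-power roots of the $t_i$ over $C$, subject to $t_0^\flat\cdots t_r^\flat=\pi^\flat$. This gives an affinoid perfectoid pro-étale cover $V_\infty$ of the geometric generic fibre, with group $\Gamma=\mathbb Z_p^d$ [ČK, §3.2]. Its generators satisfy $\gamma_i(t_j^\flat)=\epsilon^{\delta_{ij}}t_j^\flat$ for $1\le i,j\le d$.

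Let $\mathcal V$ be the category of affinoid perfectoids in $X_{C,\mathrm{pro\acute et}}$ that admit a map to some $V_\infty$. It is a basis of the site, stable under $G_K$. For $V\in\mathcal V$ with Huber pair $(S,S^+)$, the ring $\mathbb A(V)=W(S^{\flat+})$ is a prism with $\mathbb A(V)/\xi=S^+$, and we have a map $\operatorname{Spf}S^+\to X$.

Let $\alpha\colon\mathcal M\to\mathcal O$ be the pulled-back log structure on $\operatorname{Spf}S^+$. Give $\mathbb A(V)$ the log structure associated with
$$\{(m,x)\in\mathcal M\times\mathcal O^\flat:\ \alpha(m)=x^\sharp\}\longrightarrow W(\mathcal O^\flat),\qquad(m,x)\mapsto[x]^p,\qquad\delta_{\log}(m,x)=0.$$
Since $\mathcal O$ is integrally closed in $\mathcal O[1/p]$, each pair is locally a unit times a monomial in the $(t_i,t_i^\flat)$. So this log structure restricts to $\mathcal M$.

The pair $(\pi,\pi^\flat)$ makes $\mathbb A(V)$ a log prism over $A$. We obtain a $G_K$-equivariant functor $V\mapsto\mathbb A(V)$ from $\mathcal V$ to $(X/A)_\Delta$. This is the usual log structure on a perfect prism [MW], through which $T$ is defined.

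### Weights

For the rest of this section $X$ is framed. Put $P=P_A$, $H=H_A$, $P_\infty=\mathbb A(V_\infty)$, and $\Lambda=\bigoplus_i\mathbb Z\gamma_i\subset\Gamma$. For a $\Lambda$-module $N$, let $\operatorname{Kos}(N)$ be the Koszul complex of $\gamma_1-1,\dots,\gamma_d-1$. It computes $R\Gamma(\Lambda,N)$.

Using Lemma 3, let $\gamma_i$ act on $P$ by rescaling $t_i$ by $q^p$. This action is trivial modulo $q^p-1=\mu\xi$ on $P_A^\square$, and hence on $P$ by étaleness. The pairs $(t_i,t_i^\flat)$ define a $\Lambda$-equivariant map $s\colon P\to P_\infty$ with $t_i\mapsto[t_i^\flat]^p$. As one sees modulo $\xi$ (cf. [ČK, §3.14]),
$$P_\infty=P\,\widehat\otimes_{P_A^\square}\widehat{\bigoplus}_{w\in\mathbb Z[1/p]^d}A\,t^w,\qquad\gamma_i(t^w)=q^{pw_i}t^w.$$
Here $t^w=\prod_{j=0}^d[t_j^\flat]^{pb_j}$, where $b$ is determined by
$$\min(b_0,\dots,b_r)=0,\qquad w=(b_1-b_0,\dots,b_r-b_0,\ b_{r+1},\dots,b_d).$$

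We have $t^wt^{w'}\in A\,t^{w+w'}$, and the $t^w$ with $w\in\mathbb Z^d$ topologically span $P_A^\square$. Grouping the weights modulo $\mathbb Z^d$ therefore gives a decomposition into $\Lambda$-stable $P$-modules,
$$P_\infty=\widehat{\bigoplus}_aP_a,\qquad a\in(\mathbb Z[1/p]\cap[0,1))^d,\qquad P_0=P.$$
Each $P_a$ is transversal, and
$$\gamma_i\equiv q^{pa_i}\pmod{\mu\xi}\quad\text{on }P_a.\tag{4.1}$$

### The period ring

Let $\Pi=P\sqcup P_\infty$. It is a $P$-algebra through the first factor, and $\Lambda$ acts $P$-linearly through the second.

**Proposition 5.** *As a complex of $P$-modules, $\operatorname{Kos}(\Pi)=P\oplus Z$, where $P$ is the first factor, placed in degree $0$, and multiplication by $\mu$ is null-homotopic on $Z$.*

*Proof.* A map $\Pi\to Q$ is a pair $(f\colon P\to Q,\ g\colon P_\infty\to Q)$. By Lemma 3, this is the same as $g$ together with the ratio $(g\circ s)/f\in G(Q)^d$. Hence $\Pi=P_\infty\widehat\otimes_AH$. The action of $\gamma_i$ is diagonal, and on $H$ it is the operator $\gamma=1+\mu\partial_i$ of the $i$-th factor $D$.

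Thus $\Pi=\widehat\bigoplus_a\Pi_a$ with $\Pi_a=P_a\widehat\otimes_AH$. Each $\Pi_a$ is a module over $\Pi_0=P\sqcup P$, which contains the first factor. So the decomposition is $P$-linear, and we may treat the summands separately.

*The summand $a=0$.* A pair of maps $f,f'\colon P\to Q$ is also the same as $f$ together with $f'/f$. This identifies $\Pi_0$ with $P\widehat\otimes_AH$, where now $P$ is the first factor and $\Lambda$ acts only on $H$. By (3.2),
$$\operatorname{Kos}(\Pi_0)\cong P\,\widehat\otimes_A\big(A\oplus[D\xrightarrow{\mu}D]\big)^{\widehat\otimes d}.$$
One summand is $P$. Every other summand has a tensor factor $[D\xrightarrow{\mu}D]$, so $\mu$ is null-homotopic on it.

*The summands $a\ne0$.* Choose $i$ with $a_i\neq0$ and put $\lambda=q^{pa_i}$. Since $v_p(pa_i)\le0$, the element $q$ is a $\mathbb Z_p$-power of $\lambda$. So $\lambda-1$ divides $\mu$. By (4.1), on $\Pi_a$ we have
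$$\gamma_i=\lambda(1+\mu\nabla)\qquad\text{with}\qquad\nabla\equiv1\otimes\partial_i\pmod\xi.$$
Therefore
$$\gamma_i-1=(\lambda-1)(1+c\nabla),\qquad c=\lambda\mu/(\lambda-1)\in A.$$

By Lemma 4, $\nabla$ is locally nilpotent modulo $(p,\xi)$, so $1+c\nabla$ is bijective. Hence $\gamma_i-1$ is injective and its image contains $\mu\Pi_a$. The operator $h=\mu(\gamma_i-1)^{-1}$ on $\Pi_a$ is then well defined. It is $P$-linear and commutes with $\Lambda$, because $\gamma_i-1$ has these properties. On a Koszul complex $\gamma_i-1$ is null-homotopic, and hence so is $\mu=h(\gamma_i-1)$.

The completed direct sum of these homotopies is the required one. ∎

**Theorem 6.** *Let $X$ be framed, and let $\mathcal F$ be any complete crystal on $(X/A)_\Delta$. Restriction to the object $P_\infty$ with its $\Lambda$-action gives an isomorphism*
$$R\Gamma(X/A,\mathcal F)[1/\mu]\xrightarrow{\ \sim\ }R\Gamma(\Lambda,\mathcal F(P_\infty))[1/\mu].$$

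*Proof.* Consider the maps
$$\mathcal F(P^{(\bullet)})\longrightarrow\operatorname{Tot}\operatorname{Kos}\big(\mathcal F(P^{(\bullet)}\sqcup P_\infty)\big)\longleftarrow\operatorname{Kos}(\mathcal F(P_\infty)).$$
They come from maps of diagrams in the site, so they commute with the restriction maps from $R\varprojlim_Q\mathcal F(Q)$. By (3.1), it suffices to show that both are quasi-isomorphisms after inverting $\mu$.

The right map is a quasi-isomorphism, because $P^{(\bullet)}\sqcup P_\infty$ is the Čech nerve of the flat cover $P_\infty\to\Pi$.

For the left map, we have $P^{(n)}\sqcup P_\infty=P^{(n)}\widehat\otimes_P\Pi$. The crystal property and Proposition 5 give
$$\operatorname{Kos}\big(\mathcal F(P^{(n)}\sqcup P_\infty)\big)=\mathcal F(P^{(n)})\widehat\otimes_P\operatorname{Kos}(\Pi)=\mathcal F(P^{(n)})\oplus\big(\mathcal F(P^{(n)})\widehat\otimes_PZ\big).$$
On the last summand $\mu$ is null-homotopic. So after inverting $\mu$, the left map is a quasi-isomorphism in each Čech degree $n$, and hence on total complexes. ∎

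## 5. The generic fibre

From now on $\mathcal F=j_*\mathcal E$ and $\mathcal L=T\otimes_{\mathbb Z_p}\mathbb A$. Let $\mathfrak m^\flat$ be the maximal ideal of $\mathcal O_C^\flat$. An $A$-module is *almost zero* if it is killed by $[x]$ for all $x\in\mathfrak m^\flat$. On quasi-compact quasi-separated objects, cohomology commutes with inverting $\mu$. The next two lemmas are standard.

**Lemma 7.** *Let $N$ be a derived $(p,\xi)$-complete complex of $A$-modules. If $N\otimes_A^LA/(p,\xi)$ has almost zero cohomology, then $N[1/\mu]=0$.*

*Proof.* Almost zero modules are stable under subquotients, extensions and products. By dévissage and the Milnor sequence, each $H^i(N)$ is almost zero.

Write $\mu=\sum_np^n[x_n]$ with $x_n\in\mathfrak m^\flat$, and let $y\in H^i(N)$. Compose the map $(\bigoplus_nAe_n)^\wedge_p\to A$, $e_n\mapsto[x_n]$, with the map $A\to H^i(N)$, $1\mapsto y$. The composite kills every $e_n$, so it is zero because $H^i(N)$ is derived $p$-complete. Evaluating at $\sum_np^ne_n$ gives $\mu y=0$. ∎

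**Lemma 8.** *(a) The sheaf $\mathbb A[1/\mu]$ has no higher cohomology on affinoid perfectoids.*

*(b) If $X$ is proper, the natural map $R\Gamma(X_{C,\mathrm{\acute et}},T)\otimes^L_{\mathbb Z_p}A[1/\mu]\to R\Gamma(X_{C,\mathrm{pro\acute et}},\mathcal L[1/\mu])$ is an isomorphism.*

*Proof.* Let $\widehat{\mathbb A}$ and $\widehat{\mathcal L}$ be the derived $(p,\xi)$-completions. Their reductions modulo $(p,\xi)$ are $\mathcal O^+/p$ and $T\otimes\mathcal O^+/p$.

For affinoid perfectoid $V$, the map $S^+/p\to R\Gamma(V,\mathcal O^+/p)$ is an almost isomorphism [Sch, Lemma 4.10]. Lemma 7 gives $\mathbb A(V)[1/\mu]\simeq R\Gamma(V,\widehat{\mathbb A})[1/\mu]$. Hence $\mathbb A[1/\mu]=\widehat{\mathbb A}[1/\mu]$, and (a) follows. Since $T$ is locally free, we also get $\mathcal L[1/\mu]=\widehat{\mathcal L}[1/\mu]$.

If $X$ is proper, then $X_C$ is proper and smooth. By [Sch, Theorem 5.1], $R\Gamma(X_C,T/p)$ is perfect and
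$$R\Gamma(X_C,T/p)\otimes\mathcal O_C/p\to R\Gamma(X_C,T\otimes\mathcal O^+/p)$$
is an almost isomorphism. In particular $R\Gamma(X_C,T)$ is perfect over $\mathbb Z_p$. Now apply Lemma 7 to the cone of $R\Gamma(X_C,T)\otimes^LA\to R\Gamma(X_C,\widehat{\mathcal L})$. ∎

We recall the definition of $T$ [BS23, §3], [DLMS, §3.3]. For $V\in\mathcal V$, let $\mathcal E_V$ be the pullback of $\mathcal E_{\mathbb A(V)}$ to $W(S^\flat)=\mathbb A(V)[1/\xi]^\wedge_p$. Then $T(V)=\mathcal E_V^{\varphi=1}$. Pro-étale locally, $\mathcal E_V$ has a $\varphi$-fixed basis, and such a basis is also a basis of $T$.

**Lemma 9.** *For $V\in\mathcal V$ there is a natural isomorphism $\mathcal F(\mathbb A(V))[1/\mu]\simeq R\Gamma(V,\mathcal L[1/\mu])$, compatible with $\varphi$ and $G_K$.*

*Proof.* Put $L(V)=\mathcal F(\mathbb A(V))[1/\mu]$. By (2.1), it is finite projective over $\mathbb A(V)[1/\mu]$ and compatible with base change. So over each $V$, the presheaf $L$ is a direct summand of a finite free $\mathbb A[1/\mu]$-module. It is therefore a sheaf, and it is acyclic on $V$ by Lemma 8(a).

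It remains to identify the sheaves $L$ and $\mathcal L[1/\mu]$. We may assume that $\mathcal E_V$ has a $\varphi$-fixed basis $v_1,\dots,v_n$. Both $L(V)$ and $\mathcal L[1/\mu](V)=\bigoplus_i\mathbb A(V)[1/\mu]v_i$ are then naturally submodules of $\mathcal E_V$. We show that they are equal, which also gives the compatibilities.

Choose a map $P_{\mathfrak S}\to\mathbb A(V)$, put $M=\mathcal F(P_{\mathfrak S})$, and choose $h\ge0$ with $\varphi(M)\subset E^{-h}M$. Let $N\subset\mathcal E_V$ be the $\mathbb A(V)$-span of $\mu^hM$. It is finitely generated, and $N[1/\mu]=L(V)$. It is stable under $\varphi$, because $\varphi(\mu^h)=\mu^h\xi^h$.

Let $x=\sum_jp^j[x_j]\in W(S^\flat)$ be a coordinate of an element of $N$ in the basis $(v_i)$. Since $N$ is finitely generated, for each $j$ the possible values of $x_j$ form a bounded subset of $S^\flat$. This subset is stable under $p$-th powers, since $N$ is $\varphi$-stable and the $v_i$ are fixed. So every $x_j$ is power-bounded.

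As $\mu\in W(\mathfrak m^\flat)$ and $\mathfrak m^\flat S^{\flat\circ}\subset S^{\flat+}$, we get $\mu x\in\mathbb A(V)$. Thus $L(V)\subset\bigoplus_i\mathbb A(V)[1/\mu]v_i$.

Apply this inclusion to the dual crystal $\mathcal E^\vee$. It says that every linear form on $L(V)$ sends each $v_i$ into $\mathbb A(V)[1/\mu]$. Since $L(V)$ is finite projective, $v_i\in L(V)$. ∎

## 6. Proof of Theorem 1

### The maps

Restriction along $(X/A)_\Delta\to(X/\mathfrak S)_\Delta$ gives
$$\mathrm{bc}\colon\big(R\Gamma(X/\mathfrak S,\mathcal F)\otimes^L_{\mathfrak S}A\big)^\wedge\to R\Gamma(X/A,\mathcal F).$$
Restriction along $V\mapsto\mathbb A(V)$, followed by Lemma 9, gives
$$\mathrm{comp}\colon R\Gamma(X/A,\mathcal F)[1/\mu]\to R\varprojlim_{V\in\mathcal V}\big(\mathcal F(\mathbb A(V))[1/\mu]\big)=R\Gamma(X_{C,\mathrm{pro\acute et}},\mathcal L)[1/\mu].$$

Both maps are natural for étale maps in $X$. Both commute with Frobenius, which is induced by a map of presheaves $\mathcal F\to I^{-h}\otimes\mathcal F$ and sends $(-)[1/\mu]$ to $(-)[1/\varphi(\mu)]$. The map $\mathrm{comp}$ commutes with $G_K$, because the functor $V\mapsto\mathbb A(V)$ and Lemma 9 do.

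We show that both maps are isomorphisms. The Galois action on the left side of Theorem 1 is the one transported through $\mathrm{bc}$. The base change map in [Ti] is $\mathrm{bc}$ followed by the equivariant restriction to $X_{\mathcal O_C}$, so it defines the same action.

### Part (1)

Since $X$ is quasi-compact and separated, it has an étale cover whose Čech nerve consists of finite disjoint unions of framed affines. Flat base change commutes with totalizations of uniformly bounded below complexes. This applies to inverting $\mu$. Checking modulo $(p,E)$, it also applies to completed base change along $\mathfrak S\to A$. So by étale descent we may assume that $X$ is framed.

Put $M=\mathcal F(P_{\mathfrak S})$. By (3.1), $\mathrm{bc}$ is given in degree $n$ by
$$\big(M\widehat\otimes_{\mathfrak S}H_{\mathfrak S}^{\widehat\otimes n}\big)\widehat\otimes_{\mathfrak S}A\xrightarrow{\ \sim\ }M\widehat\otimes_{\mathfrak S}H_A^{\widehat\otimes n}.$$
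All these modules are transversal, so classical and derived completions agree. Hence $\mathrm{bc}$ is an isomorphism.

By Lemma 9, the Čech complex of $V_\infty\to X_C$ computes the target of $\mathrm{comp}$. We have $\mathbb A(V_\infty\times\Gamma^n)=\operatorname{Cont}(\Gamma^n,P_\infty)$. By the crystal property, the terms of the Čech complex are therefore
$$\operatorname{Cont}(\Gamma^n,\mathcal F(P_\infty))[1/\mu].$$
For an inverse limit of discrete $\Gamma$-modules killed by powers of $p$, restriction from continuous $\Gamma$-cohomology to $\Lambda$-cohomology is an isomorphism [BMS, Lemma 7.3]. So restriction to $V_\infty$ identifies the target of $\mathrm{comp}$ with $R\Gamma(\Lambda,\mathcal F(P_\infty))[1/\mu]$. Under this identification, $\mathrm{comp}$ is the restriction map of Theorem 6, which is an isomorphism. This proves (1).

### Part (2)

Let $X$ be proper. It suffices to show that $R\Gamma(X/\mathfrak S,\mathcal F)$ is perfect. The completion in (1) is then unnecessary, and Lemma 8(b) gives (2). The statement on $H^i$ follows because $A$ is flat over $\mathfrak S$ and over $\mathbb Z_p$.

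Let $\overline{\mathcal F}$ be the crystal $Q\mapsto\mathcal F(Q)/(p,u)$. By (3.1), transversality and étale descent,
$$R\Gamma(X/\mathfrak S,\mathcal F)\otimes^L_{\mathfrak S}k=R\Gamma(X/\mathfrak S,\overline{\mathcal F}).$$
By derived Nakayama, it suffices to show that this complex has finite total dimension over $k$.

For a framed $\operatorname{Spf}R$ étale over $X$, the Čech complex $\overline{\mathcal F}(P_{\mathfrak S}^{(\bullet)})$ is a complex of $R/\pi$-modules. By (3.1), its formation commutes with étale base change in $R$. So the higher direct images of $\overline{\mathcal F}$ on the special fibre $X_k$ are quasi-coherent. We claim that they are coherent and vanish above degree $d$. Since $X_k$ is proper, the Leray spectral sequence then finishes the proof.

The claim is local and may be checked after extending $k$ to the residue field $\bar k$ of $A$. So we consider $\mathcal F(P^{(\bullet)})\otimes_A\bar k$, where $P=P_A$. We repeat the proof of Theorem 6 with $P$ in place of $P_\infty$. Put
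$$Y^n=\mathcal F(P^{(n)}\sqcup P)=\mathcal F(P^{(n)})\widehat\otimes_AH,$$
with $\Lambda$ acting through the last copy of $P$, that is, on $H$. These modules have no $\mu$-torsion. So the operators $\partial_i=(\gamma_i-1)/\mu$ commute with the cosimplicial maps, and they act on $H^0(Y^\bullet)=\mathcal F(P)$. Using the Koszul complexes of the $\partial_i$, we get
$$\mathcal F(P^{(\bullet)})\longrightarrow\operatorname{Tot}\operatorname{Kos}(Y^\bullet;\partial_1,\dots,\partial_d)\longleftarrow\operatorname{Kos}(\mathcal F(P);\partial_1,\dots,\partial_d).$$
The left map is an $A$-linear homotopy equivalence in each Čech degree, by (3.2). The right map is one in each Koszul degree, because $P\to P\sqcup P$ has a retraction. So both remain quasi-isomorphisms after applying $-\otimes_A\bar k$.

Modulo $\xi$, all these maps and operators are $R$-linear. Indeed, maps in the site are $R$-linear modulo $\xi$, each $\partial_i$ is $P^{(n)}$-linear on $Y^n$, and $\mathcal F(P)\to Y^0$ is split injective. After applying $-\otimes_A\bar k$, the right-hand complex therefore consists of finitely generated modules over the noetherian ring $R\otimes_{\mathcal O_K}\bar k$, in degrees $0,\dots,d$. This proves the claim and Theorem 1. ∎

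## 7. Formal schemes that are not quasi-compact

For any separated semistable $X$, the two sides of Theorem 1(1), evaluated on affine $X'$ étale over $X$, define sheaves of complexes on $X_{\mathrm{\acute et}}$. Since $\mathrm{bc}$ and $\mathrm{comp}$ are natural, the proof above gives a canonical equivariant isomorphism of these sheaves. So (1) holds for every such $X$ if the completed base change and the inversion of $\mu$ are performed locally on $X$.

If they are performed after taking global sections, (1) can fail. Take $X=\coprod_{n\ge0}\operatorname{Spf}\mathcal O_K$, with the Breuil–Kisin twist $\mathcal O_\Delta\{-n\}$ on the $n$-th component. Then
$$R\Gamma_{\mathfrak S}(X,\mathcal E)=\prod_n\mathfrak Se_n,\qquad\varphi(e_n)\in E^n\mathfrak Se_n.$$
Let $N$ be its completed base change to $A$. Suppose that $(e_n)_n$ lies in the image of $\varphi\colon N[1/\mu]\to N[1/\varphi(\mu)]$. Projecting to each $Ae_n$ shows that some fixed power of $\varphi(\mu)$ is divisible by $\xi^n$ for all $n$, which is false.

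So Frobenius is not surjective on the left side of (1). On the right side it is bijective, since $\varphi$ is an automorphism of $\mathbb A$. Hence no $\varphi$-equivariant isomorphism exists for this $X$.
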